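# A dévissage proof of the Zhang–Zhou–Zhu theorem on $(n+1)$-term complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Zhou and Zhu determined when an extriangulated functor from a reduced $(n-1)$-Auslander category to the homotopy category of $(n+1)$-term complexes of its projectives is full. They showed that it is then an ideal quotient inducing a mutation-compatible bijection of silting subcategories. We give a short proof of their theorem in full generality. The property "surjective on morphisms and injective on extensions" passes to extensions by the four lemma. It therefore needs checking only on suspensions of projectives, where it is exactly their vanishing condition. We also give a short proof that the functor exists in the algebraic case.

## 1. Introduction

Subcategories are full, additive and closed under isomorphisms. Fix $n\ge1$. Let $(\mathcal C,\mathbb E)$ be an extriangulated category and $\mathcal M$ its subcategory of projective objects. Unwinding the definition, $\mathcal C$ is *reduced $(n-1)$-Auslander* when the following hold.

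* **(A1)** Every object $X=X_0$ admits conflations $X_{i+1}\to P_i\to X_i$ for $0\le i<n$, with all $P_i$ and $X_n$ in $\mathcal M$.
* **(A2)** Every $P=\Sigma^0P\in\mathcal M$ admits conflations $\Sigma^iP\to0\to\Sigma^{i+1}P$ for $0\le i<n$, with $\Sigma^nP$ injective.

Let $\mathcal K=K^{[-n,0]}(\mathcal M)$ consist of the objects of $K^b(\mathcal M)$ isomorphic to complexes concentrated in degrees $-n,\dots,0$. It is closed under extensions, hence extriangulated, with $\mathbb E_{\mathcal K}(X,Y)=\operatorname{Hom}(X,Y[1])$. The objects of $\mathcal M$ are projective in $\mathcal K$.

An *extriangulated functor* $(F,\Omega)\colon\mathcal C\to\mathcal K$ is an additive functor $F$ together with natural homomorphisms
$$\Omega_{X,Y}\colon\mathbb E(X,Y)\to\mathbb E_{\mathcal K}(FX,FY),$$
such that $F$ sends a conflation of class $\delta$ to one of class $\Omega\delta$. We write $F_{X,Y}$ for the map $\mathcal C(X,Y)\to\mathcal K(FX,FY)$. Let $J=[\Sigma^n\mathcal M,\mathcal M]$ be the ideal of morphisms that factor through a morphism $\Sigma^nP\to Q$ with $P,Q\in\mathcal M$.

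The main theorem of [ZZZ] is the following.

**Theorem A** ([ZZZ, Theorem 1.2]). *Let $\mathcal C$ be reduced $(n-1)$-Auslander, and let $(F,\Omega)\colon\mathcal C\to\mathcal K$ be an extriangulated functor with $F|_{\mathcal M}=\mathrm{id}$. The following are equivalent.*

* *(i) $F$ is full.*
* *(ii) $\Omega_{X,Y}$ is injective for all $X,Y\in\mathcal C$.*
* *(iii) $\mathcal C(\Sigma^i\mathcal M,\mathcal M)=0$ for $1\le i\le n-1$.*

*If they hold, then:*

* *(a) $\Omega$ is an isomorphism, $F$ is dense, and $(F,\Omega)$ induces an extriangle equivalence $\mathcal C/J\to\mathcal K$.*
* *(b) $F$ induces a bijection between the silting subcategories of $\mathcal C$ and those of $\mathcal K$, compatible with left and right mutation.*
* *(c) The silting subcategories of $\mathcal K$ are exactly the silting subcategories of $K^b(\mathcal M)$ contained in $\mathcal K$.*

Its companion supplies such functors.

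**Theorem B** ([ZZZ, Theorem 1.1]). *Let $\mathcal T$ be an algebraic triangulated category. Let $\mathcal M\subseteq\mathcal T$ be closed under summands, with $\mathcal T(\mathcal M,\mathcal M[i])=0$ for $1\le i\le n$. Then $\mathcal C=\mathcal M*\mathcal M[1]*\dots*\mathcal M[n]$, with the relative structure recalled in §6, is reduced $(n-1)$-Auslander with projectives $\mathcal M$. There is an extriangulated functor $\mathcal C\to K^{[-n,0]}(\mathcal M)$ restricting to the identity on $\mathcal M$.*

### Previous work

For $n=1$, the quotient equivalence in algebraic settings is due to Brüstle–Yang [BY, Proposition A.5], Fang–Gorsky–Palu–Plamondon–Pressland [FGPPP], Chen [C] and Yang [Y]. For general $n$, I know of two treatments.

* Zhang, Zhou and Zhu [ZZZ, §5] prove Theorem A. They construct a partial suspension functor, rotate conflations while tracking morphisms and signs, classify the injectives, and construct cones. They then run two inductions on projective dimension, for strengthened statements involving shifted objects. A refined five lemma carries the kernel of $F$ through both inductions. Their proof of Theorem B [ZZZ, §§3–4] uses explicit chain maps and homotopies.
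* Silberberg [S] independently characterizes the *algebraic* extriangulated categories, not necessarily reduced, having an extriangulated ideal quotient of the form $K^{[-n,0]}(\mathcal A)$. That approach uses an exact model and an embedding into a Verdier quotient. Theorem A assumes no such model.

### What is new

The contribution is the proof. Its main simplifications are these.

1. We filter objects by suspensions of projectives. A single four-lemma argument then replaces both inductions and gives (i) and (ii) together.
2. We compute the kernel afterwards, by a direct factorization with no induction.
3. We suspend only objects. No suspension functor, sign computation, classification of injectives or construction of cones is needed.

Theorem B follows from restricted Yoneda and the standard properties of projective resolutions, with no chain-level computation. No result of [ZZZ] or [S] is used, and no linearity, finiteness or idempotent completeness is assumed.

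Several ingredients are borrowed. Dévissage for fullness is classical in abelian categories; see for example [BK]. Rotation of conflations, the splitting argument for (i)⇒(iii), and the use of $J^2=0$ all occur in [ZZZ]. The recipe for the functor in Theorem B, which is to resolve in a Frobenius model and then stabilize, is that of [Y, ZZZ]. Projective resolutions are also the starting point of [S].

## 2. Standard facts

Write $\mathcal X*\mathcal Y$ for the class of middle terms of conflations $X\to Z\to Y$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. Conflations are closed under isomorphism, and a conflation is determined up to equivalence by its class. We use three further facts from [NP].

**(E1)** [NP, Corollary 3.12] A conflation $A\to B\to C$ of class $\delta$ gives exact sequences
$$\mathcal C(X,A)\to\mathcal C(X,B)\to\mathcal C(X,C)\to\mathbb E(X,A)\to\mathbb E(X,B)\to\mathbb E(X,C),$$
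$$\mathcal C(C,Y)\to\mathcal C(B,Y)\to\mathcal C(A,Y)\to\mathbb E(C,Y)\to\mathbb E(B,Y)\to\mathbb E(A,Y).$$
The connecting maps are $f\mapsto f^*\delta$ and $g\mapsto g_*\delta$. By naturality of $\Omega$, an extriangulated functor induces morphisms from these sequences to those of the image conflation.

**(E2)** (Axiom (ET4) and its dual.) Inflations are closed under composition, and $*$ is associative.

**(E3)** [NP, dual of Proposition 3.15] Given conflations $A\to B\to C$ and $A\to B'\to C'$, there are an object $W$ and conflations $B\to W\to C'$ and $B'\to W\to C$.

## 3. Three lemmas

In §§3–5, $\mathcal C$ and $(F,\Omega)$ are as in Theorem A. Call $A$ *suspendable* if there is a conflation $A\to0\to\Sigma A$. By (E1), $\Sigma A$ then represents $\mathbb E(-,A)$, so it is unique up to isomorphism.

**Lemma 1 (filtration).** *We have $\mathcal C=\mathcal M*\Sigma\mathcal M*\dots*\Sigma^n\mathcal M$, and every object of $\mathcal M*\dots*\Sigma^{n-1}\mathcal M$ is suspendable.*

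*Proof.* Let $A\to B\to C$ be a conflation with $A$ suspendable. Apply (E3) with $B'=0$. Then $W\cong C$, so we obtain a *rotated* conflation $B\to C\to\Sigma A$.

If $C$ is also suspendable, then so is $B$, because $B\to C\to0$ is a composite of inflations. Two further rotations give a conflation $\Sigma A\to\Sigma B\to\Sigma C$. By (A2) it follows that, for $k<n$, every object of $\mathcal M*\dots*\Sigma^k\mathcal M$ is suspendable, with suspension in $\Sigma\mathcal M*\dots*\Sigma^{k+1}\mathcal M$.

Now take the conflations (A1) for an object $X$. We have $X_n\in\mathcal M$. If $X_{i+1}\in\mathcal M*\dots*\Sigma^{n-i-1}\mathcal M$, rotation gives a conflation $P_i\to X_i\to\Sigma X_{i+1}$, so $X_i\in\mathcal M*\dots*\Sigma^{n-i}\mathcal M$. Descending to $i=0$ proves the lemma. ∎

Call a pair of objects $(X,Y)$ *admissible* if $F_{X,Y}$ is surjective and $\Omega_{X,Y}$ is injective.

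**Lemma 2 (dévissage).** *Admissibility is closed under extensions in each variable.*

*Proof.* Let $A\to B\to C$ be a conflation with $(X,A)$ and $(X,C)$ admissible. The morphism of exact sequences in (E1) has components
$$F_{X,A},\quad F_{X,B},\quad F_{X,C},\quad\Omega_{X,A},\quad\Omega_{X,B},\quad\Omega_{X,C}.$$
The first and third are surjective, and the fourth and sixth are injective. The four lemma applied to the first four shows that $F_{X,B}$ is surjective. Applied to the last four, it shows that $\Omega_{X,B}$ is injective. For the other variable, use the second sequence in (E1). ∎

Suppose $A$ is suspendable. The conflation $FA\to0\to F\Sigma A$ shows that $F\Sigma A\cong(FA)[1]$. Moreover, the connecting maps in (E1) for $A\to0\to\Sigma A$ and for its image are bijective. They give isomorphisms of arrows in the category of abelian groups:
$$F_{A,Y}\cong\Omega_{\Sigma A,Y},\qquad F_{X,\Sigma A}\cong\Omega_{X,A}.\tag{1}$$
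In particular, $F_{A,B}\cong\Omega_{\Sigma A,B}\cong F_{\Sigma A,\Sigma B}$ when $A$ and $B$ are suspendable.

**Lemma 3 (generators).** *For $P,Q\in\mathcal M$ and $0\le a,b\le n$, the map $F_{\Sigma^aP,\Sigma^bQ}$ is isomorphic to*
$$\begin{cases}0\to0&\text{if }a<b,\\ \text{the identity of }\mathcal C(P,Q)&\text{if }a=b,\\ \mathcal C(\Sigma^{a-b}P,Q)\to0&\text{if }a>b.\end{cases}$$

*Proof.* Use (1) to cancel $\min(a,b)$ suspensions. The case $a=b$ is the hypothesis $F|_{\mathcal M}=\mathrm{id}$. If $a\ne b$, the target is $\mathcal K(P[a],Q[b])=0$. If $a<b$, the source is $\mathcal C(P,\Sigma^{b-a}Q)\cong\mathbb E(P,\Sigma^{b-a-1}Q)=0$. ∎

## 4. The equivalent conditions and part (a)

Let $\mathcal G$ be the class of objects $\Sigma^aP$ with $P\in\mathcal M$ and $0\le a\le n$. We show that each of (i), (ii), (iii) is equivalent to

* *(iv) $\Omega_{G,H}$ is injective for all $G,H\in\mathcal G$.*

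**(iii)⇔(iv).** For $a=0$, the map $\Omega_{\Sigma^aP,\Sigma^bQ}$ has zero source. For $a\ge1$ it is isomorphic to $F_{\Sigma^{a-1}P,\Sigma^bQ}$ by (1). By Lemma 3, its kernel is $\mathcal C(\Sigma^{a-1-b}P,Q)$ if $a-1-b>0$, and zero otherwise. The positive values of $a-1-b$ are exactly $1,\dots,n-1$.

**(iv)⇒(i) and (ii).** By Lemma 3 and (iv), every pair in $\mathcal G\times\mathcal G$ is admissible. By Lemmas 1 and 2, so is every pair in $\mathcal G\times\mathcal C$, and then every pair in $\mathcal C\times\mathcal C$.

**(ii)⇒(iv)** is trivial.

**(i)⇒(iv).** Let $H\to Z\xrightarrow{p}G$ be a conflation with $G,H\in\mathcal G$ whose class $\delta$ satisfies $\Omega\delta=0$. Then $Fp$ has a section, which is of the form $Fs$ by fullness. Since $F_{G,G}$ is injective by Lemma 3, we get $ps=1$. Hence $\delta=0$.

From now on assume these conditions.

**$\Omega$ is surjective.** Take a conflation $X_1\to P\to X$ with $P\in\mathcal M$, of class $\delta$. Since $FP$ is projective, (E1) shows that every element of $\mathbb E_{\mathcal K}(FX,FY)$ is $g_*\Omega\delta$ for some $g\colon FX_1\to FY$. Writing $g=Ff$, this element is $\Omega(f_*\delta)$.

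**$F$ is dense.** Since $\Omega$ is surjective,
$$\text{every conflation }FA\to W\to FC\text{ is equivalent to the image of a conflation }A\to B\to C.\tag{2}$$
So the essential image of $F$ is closed under extensions. It contains $\mathcal M[i]$ for $0\le i\le n$, and brutal truncation gives $\mathcal K=\mathcal M*\mathcal M[1]*\dots*\mathcal M[n]$.

**The kernel of $F$ is $J$.** Lemma 3 gives $F(J)=0$. Conversely, let $f\colon X\to Y$ satisfy $Ff=0$. By (A1) and Lemma 1, there are conflations
$$Y_1\xrightarrow{u}Q\xrightarrow{p}Y,\qquad A\xrightarrow{j}X\xrightarrow{q}\Sigma^nP,$$
with $P,Q\in\mathcal M$ and $A$ suspendable. Let $\delta$ be the class of the first.

We have $\Omega(f^*\delta)=(Ff)^*\Omega\delta=0$. Hence $f^*\delta=0$, and $f=pg$ for some $g\colon X\to Q$. Since $Fp\circ Fg=0$, exactness and fullness give $h\colon X\to Y_1$ with $Fg=F(uh)$. Replacing $g$ by $g-uh$, we keep $f=pg$ and obtain $Fg=0$.

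By (1), the map $F_{A,Q}\cong\Omega_{\Sigma A,Q}$ is injective. Thus $gj=0$, so $g=g'q$ for some $g'\colon\Sigma^nP\to Q$. Therefore $f=pg'q\in J$.

**The extriangle equivalence.** We have shown that $F$ induces an additive equivalence $\bar F\colon\mathcal C/J\to\mathcal K$. Since $\Omega$ is natural and injective, morphisms in $J$ act as zero on $\mathbb E$ in both variables. So $\mathbb E$ descends to $\mathcal C/J$.

The quotient structure on $\mathcal C/J$ realizes $\delta$ by the image of a conflation of class $\delta$, and $\bar F$ sends this image to a conflation of class $\Omega\delta$. Hence the quotient structure is the one transported from $\mathcal K$ along the equivalence $\bar F$ and the isomorphism $\Omega$. It is therefore extriangulated, and $(\bar F,\Omega)$ is an extriangle equivalence. This proves (a). ∎

## 5. Silting subcategories

We use the definitions of Adachi and Tsukamoto, as recalled in [ZZZ, §2.1]. Higher extensions are given by $\mathbb E^i(X,Y)=\mathbb E(X_{i-1},Y)$, where $X_j$ is a $j$-th syzygy of $X$. A subcategory is *thick* if it is closed under summands and has the two-out-of-three property for conflations. A subcategory $\mathcal X=\operatorname{add}\mathcal X$ is *silting* if $\mathbb E^{>0}(\mathcal X,\mathcal X)=0$ and no proper thick subcategory contains $\mathcal X$.

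A subcategory $\mathcal Y$ of a silting subcategory $\mathcal X$ is *good covariantly finite* if each $X\in\mathcal X$ has a conflation $X\to Y\to Z_X$ whose first map is a left $\mathcal Y$-approximation. The *left mutation* is then
$$\mu^L(\mathcal X;\mathcal Y)=\operatorname{add}\bigl(\mathcal Y\cup\{Z_X\mid X\in\mathcal X\}\bigr).$$
Right mutation is dual.

### Proof of (b)

Lemma 3 gives $\mathcal C(\mathcal M,\Sigma^n\mathcal M)=0$, so $J^2=0$. If $FX\cong FY$, lift mutually inverse isomorphisms to morphisms $f$ and $g$. Then $gf$ and $fg$ lie in $1+J$, so they are invertible and $X\cong Y$.

Thus $F$ is bijective on isomorphism classes, compatibly with direct sums. Let $F\mathcal X$ denote the essential image of $\mathcal X$. Then $\mathcal X\mapsto F\mathcal X$ is a bijection on subcategories that preserves and reflects inclusions and commutes with $\operatorname{add}$. By (2),
$$\text{a conflation }A\to B\to C\text{ exists}\iff\text{a conflation }FA\to FB\to FC\text{ exists}.\tag{3}$$
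So thick subcategories correspond. Since $F$ preserves projective resolutions and $\Omega$ is bijective, we also have $\mathbb E^i(X,Y)\cong\mathbb E^i_{\mathcal K}(FX,FY)$ for all $i>0$. Hence silting subcategories correspond.

Let $\mathcal Y\subseteq\mathcal X$ with $\mathcal X$ silting, and let $X\to Y\to Z$ be a conflation with $Y\in\mathcal Y$. Since $\mathbb E(\mathcal Y,\mathcal Y)=0$, (E1) shows that $X\to Y$ is a left $\mathcal Y$-approximation if and only if $\mathbb E(Z,\mathcal Y)=0$. The same criterion holds in $\mathcal K$, and $F$ preserves and reflects this vanishing. By (3), $\mathcal Y$ is good covariantly finite in $\mathcal X$ if and only if $F\mathcal Y$ is so in $F\mathcal X$, and then
$$F\mu^L(\mathcal X;\mathcal Y)=\mu^L(F\mathcal X;F\mathcal Y).$$
For right mutation, use conflations $Z\to Y\to X$ and the criterion $\mathbb E(\mathcal Y,Z)=0$. ∎

### Proof of (c)

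This part only compares two definitions for complexes and does not involve $F$. We use one standard fact, valid in any triangulated category [IY, Proposition 2.8]: if $\mathcal X=\operatorname{add}\mathcal X$ is silting, then
$$\mathcal X[-n]*\dots*\mathcal X[-1]*\mathcal X=\{Z\mid\operatorname{Hom}(Z,\mathcal X[{>}0])=0=\operatorname{Hom}(\mathcal X,Z[{>}n])\}.\tag{4}$$
We also need the familiar description
$$\mathcal K=\{Z\in K^b(\mathcal M)\mid\operatorname{Hom}(\mathcal M,Z[{>}0])=0=\operatorname{Hom}(Z,\mathcal M[{>}n])\}.\tag{5}$$

The inclusion $\subseteq$ in (5) is clear. As idempotents need not split, we check the converse by the classical folding trick. Suppose $Z$ satisfies the vanishing conditions and has top degree $t>0$. Then $d\colon Z^{t-1}\to Z^t$ has a section $s$, and $Z$ is homotopy equivalent to
$$\cdots\to Z^{t-3}\to Z^{t-2}\oplus Z^t\xrightarrow{(d\ \ s)}Z^{t-1}\to0.$$
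Indeed, over the idempotent completion, each of the two complexes is the sum of $(\cdots\to Z^{t-2}\to\ker d)$ and a contractible complex. Repeating this removes all positive degrees. The dual operation removes all degrees below $-n$, and changes only degrees $\le-n+1\le0$. This proves (5).

By (5), $\mathcal K$ is closed under summands in $K^b(\mathcal M)$. Dimension shifting gives $\mathbb E_{\mathcal K}^i(X,Y)\cong\operatorname{Hom}(X,Y[i])$ for $i>0$. So only the two generation conditions need comparing.

Suppose $\mathcal X$ is silting in $\mathcal K$. Its thick closure in $K^b(\mathcal M)$ meets $\mathcal K$ in a thick subcategory of $\mathcal K$. That closure therefore contains $\mathcal M$, and so equals $K^b(\mathcal M)$.

Conversely, suppose $\mathcal X\subseteq\mathcal K$ is silting in $K^b(\mathcal M)$, and let $P\in\mathcal M$. By (4), $P\in\mathcal X[-n]*\dots*\mathcal X$. So there are triangles
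$$Z_i\to X_i\to Z_{i+1}\to Z_i[1]\qquad(0\le i<n)$$
with $Z_0=P$, $X_i\in\mathcal X$, and $Z_i\in\mathcal X[i-n]*\dots*\mathcal X$ for $0\le i\le n$. The last condition gives $\operatorname{Hom}(Z_i,\mathcal M[{>}n])=0$. Induction along the triangles gives $\operatorname{Hom}(\mathcal M,Z_i[{>}0])=0$.

By (5), these triangles are conflations in $\mathcal K$. Since $Z_n\in\mathcal X$, the thick closure of $\mathcal X$ in $\mathcal K$ contains $P$. Every object of $\mathcal K$ has a finite resolution by objects of $\mathcal M$, so this closure is $\mathcal K$. This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

### The relative structure

Put $\mathcal V=\mathcal M[1]*\dots*\mathcal M[n]$, with $*$ now taken in $\mathcal T$. Then $\mathcal C=\mathcal M*\mathcal V$ and $\mathcal T(\mathcal M,\mathcal V)=0$. For $X,Y\in\mathcal C$, let $\mathbb E(X,Y)$ consist of the morphisms $X\to Y[1]$ that factor through an object of $\mathcal V$.

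Choose a triangle $P\to X\to V\to P[1]$ with $P\in\mathcal M$ and $V\in\mathcal V$. It shows that
$$\mathbb E(X,Y)=\{\delta\colon X\to Y[1]\mid\delta g=0\text{ for all }g\colon Q\to X\text{ with }Q\in\mathcal M\}.\tag{6}$$
For any subcategory $\mathcal M$, the right side of (6) defines an extriangulated structure on $\mathcal T$, realized by triangles [HLN, Proposition 3.19]. Extension-closed subcategories inherit such a structure [NP, Remark 2.18], so we check that $\mathcal C$ is closed under these extensions.

For $1\le i\le j\le n$, rigidity makes all extensions in $\mathcal M[j]*\mathcal M[i]$ split. Reordering factors gives $\mathcal V*\mathcal V=\mathcal V$. Let $Y\to Z\to X$ have class $\delta\in\mathbb E(X,Y)$, with $X,Y\in\mathcal C$. Since $\delta$ vanishes on $P$, the octahedral axiom for $Z\to X\to V$ gives a triangle with terms $Y\oplus P$, $Z$, $V$. Hence $Z\in\mathcal M*\mathcal V*\mathcal V=\mathcal C$.

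By the definition of $\mathcal C$, each $X=X_0\in\mathcal C$ has triangles
$$X_{i+1}\to P_i\to X_i\to X_{i+1}[1]\qquad(0\le i<n)\tag{7}$$
with $P_i\in\mathcal M$ and $X_i\in\mathcal M*\dots*\mathcal M[n-i]$ for $0\le i\le n$. They are conflations because $X_{i+1}[1]\in\mathcal V$.

The objects of $\mathcal M$ are projective by (6). Conversely, a projective $X$ is a summand of $P_0$, so it lies in $\mathcal M$. Thus (A1) holds. For $P\in\mathcal M$, the conflations $P[i]\to0\to P[i+1]$ with $0\le i<n$ give (A2); the object $P[n]$ is injective because $\mathcal T(\mathcal V,P[n+1])=0$.

### The functor

Write $\mathcal T$ as the stable category of a Frobenius exact category $\mathcal E$. Recall that $\operatorname{Ext}^1_{\mathcal E}(X,Y)\cong\mathcal T(X,Y[1])$ naturally, and that a short exact sequence together with its class gives a triangle [H, Chapter I].

Let $\widetilde{\mathcal M}\subseteq\widetilde{\mathcal C}\subseteq\mathcal E$ be the preimages of $\mathcal M$ and $\mathcal C$. Let $\mathcal A$ be the abelian category of additive functors $\widetilde{\mathcal M}^{\mathrm{op}}\to\mathrm{Ab}$, formed in a larger universe if necessary. Put
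$$h\colon\widetilde{\mathcal C}\to\mathcal A,\qquad hX=\mathcal E(-,X)|_{\widetilde{\mathcal M}}.$$
By Yoneda's lemma, $h$ embeds $\widetilde{\mathcal M}$ fully faithfully among the projectives of $\mathcal A$. It therefore induces a fully faithful triangle functor $K^b(\widetilde{\mathcal M})\to D^b(\mathcal A)$ [W, §10.4].

Represent $\delta\in\mathbb E(X,Y)$ by a short exact sequence $Y\to Z\to X$ in $\mathcal E$. By (6), its pullback along any morphism from an object of $\widetilde{\mathcal M}$ splits. Hence
$$0\to hY\to hZ\to hX\to0\tag{8}$$
is exact, and gives a triangle in $D^b(\mathcal A)$ with connecting morphism $\omega(\delta)\colon hX\to hY[1]$. The map $\omega$ is natural in $X,Y\in\widetilde{\mathcal C}$, because $h$ sends morphisms between such sequences to morphisms of short exact sequences. It is additive because it is natural and $h$ preserves direct sums.

Applying (8) to the classes of the triangles (7) and splicing shows that $hX$ has a resolution of length at most $n$ by representable functors. Choose one for each $X$ and regard it as an object $RX\in K^{[-n,0]}(\widetilde{\mathcal M})$. For $P\in\widetilde{\mathcal M}$, take the trivial resolution $RP=P$.

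By full faithfulness, $R$ becomes an additive functor on $\widetilde{\mathcal C}$ that is the identity on $\widetilde{\mathcal M}$. Likewise $\omega$ becomes a natural homomorphism $\mathbb E(X,Y)\to\operatorname{Hom}(RX,RY[1])$, and
$$RY\to RZ\to RX\xrightarrow{\omega(\delta)}RY[1]\tag{9}$$
is a triangle in $K^b(\widetilde{\mathcal M})$.

Finally, apply the triangle functor $\pi\colon K^b(\widetilde{\mathcal M})\to K^b(\mathcal M)$ induced by stabilization. A projective-injective object $N$ of $\mathcal E$ lies in $\widetilde{\mathcal M}$, so $\pi RN=\pi N=0$. Thus $\pi R$ descends to an additive functor $F\colon\mathcal C\to K^{[-n,0]}(\mathcal M)$ with $F|_{\mathcal M}=\mathrm{id}$.

The transformation $\Omega=\pi\omega$ is natural on $\mathcal C$, since $\widetilde{\mathcal C}\to\mathcal C$ is full and is the identity on objects. Every conflation of class $\delta$ in $\mathcal C$ is equivalent to the image of the sequence chosen to represent $\delta$. By (9), $F$ sends it to a conflation of class $\Omega\delta$. So $(F,\Omega)$ is extriangulated. ∎

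## References

* **[BK]** L. Barbieri-Viale, B. Kahn, *On the derived category of 1-motives*, Astérisque 381 (2016); arXiv:1009.1900.
* **[BY]** T. Brüstle, D. Yang, *Ordered exchange graphs*, in: Advances in Representation Theory of Algebras, EMS, 2013.
* **[C]** X. Chen, *0-Auslander correspondence*, arXiv:2306.15958.
* **[FGPPP]** X. Fang, M. Gorsky, Y. Palu, P.-G. Plamondon, M. Pressland, *Extriangulated ideal quotients, with applications to cluster theory and gentle algebras*, arXiv:2308.05524.
* **[H]** D. Happel, *Triangulated Categories in the Representation Theory of Finite Dimensional Algebras*, LMS Lecture Note Series 119, 1988.
* **[HLN]** M. Herschend, Y. Liu, H. Nakaoka, *$n$-exangulated categories (I): Definitions and fundamental properties*, J. Algebra 570 (2021).
* **[IY]** O. Iyama, D. Yang, *Silting reduction and Calabi–Yau reduction of triangulated categories*, Trans. Amer. Math. Soc. 370 (2018); arXiv:1408.2678.
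* **[NP]** H. Nakaoka, Y. Palu, *Extriangulated categories, Hovey twin cotorsion pairs and model structures*, Cah. Topol. Géom. Différ. Catég. 60 (2019).
* **[S]** L. Silberberg, *Extriangulated ideal quotients and $d$-Auslander categories*, arXiv:2607.07211.
* **[W]** C. Weibel, *An Introduction to Homological Algebra*, Cambridge University Press, 1994.
* **[Y]** D. Yang, *From objects finitely presented by a rigid object in a triangulated category to 2-term complexes*, arXiv:2509.08246.
* **[ZZZ]** Z. Zhang, Y. Zhou, B. Zhu, *From $(n+1)$-term subcategories to $(n+1)$-term complexes*, arXiv:2607.06960.
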